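# Natural Majorana Mass Matrices and Large Flavor Mixings for Any Number of Families

Claude

*Autonomous unpublished manuscript*

## Abstract

Large flavor mixing between Majorana neutrinos of very different masses is often regarded as fine-tuned. We determine exactly when it is, for any number $n$ of families, any $CP$ phases and any pattern of mass scales. First, a bound on the mixing in terms of mass ratios and fine-tuning is proved, with an optimal constant independent of $n$. Second, a necessary and sufficient condition is given for a mixing pattern to arise from natural mass matrices. Three definitions of naturalness lead to the same condition. For fully hierarchical masses it is a staircase of zeros in the mixing matrix, which leaves $\lfloor (n-1)^2/4\rfloor$ large angles free. The results are applied to three families and to the $S_3$ symmetric mass matrices.

## 1 Introduction

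The masses of quarks and charged leptons are hierarchical, and the quark mixing angles are small. Lepton mixing is different. For the normal ordering, the global fit [1] gives

$$
\Delta m^2_{21}\simeq 7.5\times10^{-5}\,{\rm eV}^2,\quad \Delta m^2_{31}\simeq 2.5\times10^{-3}\,{\rm eV}^2,\quad \sin^22\theta_{\rm atm}\equiv4|U_{\mu3}|^2(1-|U_{\mu3}|^2)\ge0.97, \tag{1}
$$

where the last bound follows from the $3\sigma$ ranges of the angles.

Tanimoto [2] reviewed the mechanisms that give near-maximal mixing, and used the naturalness of the mass matrix to select among them. Following his work with Matsuda [3], he argued that a large angle is natural when the masses are quasi-degenerate. That argument inspects real $2\times2$ and $3\times3$ matrices entry by entry.

Two questions remain. How much tuning does a given mixing require? Which mixing patterns require none, when the phases and the number of families are arbitrary? The second question includes the full mass matrix of active and singlet neutrinos.

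We give an optimal bound for the first question in section 3, and a complete answer to the second in section 4. The basic rule is that **any $k$ heavy states, separated from the others by a mass gap, must contain at least $k/2$ pure flavors**. For fully hierarchical masses this rule is the only restriction. Section 5 treats three families and the $S_3$ symmetry.

## 2 Known Origins of Large Mixing

We first recall how large mixing has been obtained without accidental cancellations.

**A: Quasi-degenerate masses**

Peccei and Wang [4] introduced natural mass matrices for quarks, and refs. [2, 3] extended the idea to leptons. Two degenerate Majorana states can mix maximally. Domcke and Romanino [5] required the small solar mass splitting to be stable under variations of single entries, and found the four stable $3\times3$ textures.

**B: See-saw dominance**

The exchange of one heavy singlet gives a light mass matrix of rank one. A large angle then coexists with a hierarchy. This is King's single right-handed neutrino dominance, which extends to sequential dominance [6].

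**C: Lopsided Dirac matrices**

A Dirac mass matrix need not be symmetric. The matrix $V\,{\rm diag}(m_1,\dots,m_n)$ has any left-handed mixing $V$, and no cancellation is needed to produce its masses. Marzocca and Romanino [7] defined stability under finite variations of single entries, and found the structure of all stable hierarchical $3\times3$ matrices. They also showed that, for $n\ge4$, stability does not imply the absence of cancellations in the minors.

**D: Non-abelian symmetry**

A symmetry such as $S_3$ can enforce relations among the entries [2, 8]. Cancellations are then not accidental. As in refs. [4, 5, 7], we instead regard the entries as independent parameters in a given flavor basis.

Refs. [5, 7] are the closest earlier works, and their classifications of textures stop at three families. We know of no classification of natural Majorana mixing for general $n$.

Our construction uses diagonal scalings of the Froggatt–Nielsen type [9]. Such scalings are also used to compute the limiting eigenvectors of a given perturbed matrix [10]. Here we solve the inverse problem of deciding which limits can occur.

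## 3 Naturalness and the Size of Mixing Angles

Write the complex symmetric $n\times n$ mass matrix as

$$
M=U\,{\rm diag}(m_1,\dots,m_n)\,U^T,\qquad m_1\ge\dots\ge m_n\ge0 . \tag{2}
$$

Note that $m_1$ is the *heaviest* mass. The columns of the unitary matrix $U$ are $u_i$, and the flavor basis vectors are $e_a$. Let $W_k$ be the span of $\bar u_{k+1},\dots,\bar u_n$. A unit vector $x\in W_k$ satisfies $|x^TMx|\le m_{k+1}$.

We define the **tuning** $\Delta$ as the smallest number, possibly infinite, such that

$$
\sum_{a,b}|x_a|\,|M_{ab}|\,|x_b|\le\Delta\,m_{k+1}\qquad\text{for all }k\text{ and all unit }x\in W_k . \tag{3}
$$

For degenerate masses, we require this for every choice of $U$. Thus $\Delta\ge1$ measures the cancellation among the terms of $x^TMx$. If $m_{k+1}$ is nondegenerate and $x=\bar u_{k+1}$, the left side divided by $m_{k+1}$ is the usual logarithmic sensitivity [11] of that mass, summed over the entries.

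### 3.1 Three definitions of naturalness

A hierarchy is described by a sequence of invertible matrices of fixed size, along which some mass ratios tend to zero. Such a sequence may be called natural in three senses.

**(i)** Each term in the expansion of each $k\times k$ minor is $O(m_1\cdots m_k)$.

**(ii)** There are constants $\epsilon,K>0$ with the following property. A complex relative change of at most $\epsilon$ in one entry $M_{ab}=M_{ba}$ changes each product $m_1\cdots m_k$ by at most a factor $K$.

**(iii)** $\Delta$ is bounded.

Condition (ii) is the stability of ref. [7], adapted to symmetric matrices and asking only for a bounded factor.

**Lemma.** *(i) implies (ii), and (ii) implies (iii). Under (i), small relative changes of size $\epsilon$ in all entries at once change each mass by a relative amount $O(\epsilon)$.*

*Proof.* The matrix $\wedge^kM$ of $k\times k$ minors has operator norm $m_1\cdots m_k$. Under (i), each minor changes by $O(\epsilon\,m_1\cdots m_k)$. This proves the last statement, and also (ii).

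Now assume (ii). Let $M'$ keep only the entries $(a,b)$ and $(b,a)$ of $M$. Let $\eta_k$ be the maximum of $|x^TM'x|/m_{k+1}$ over unit $x\in W_k$. For such an $x$, put

$$\Phi=(\bar u_1,\dots,\bar u_k,x),\qquad f(z)=\det\Phi^T(M+zM')\Phi .$$

The columns of $\Phi$ are orthonormal, so $|f(z)|\le K\,m_1\cdots m_{k+1}$ for $|z|\le\epsilon$. Since $\Phi^TM\Phi$ is diagonal,

$$
f'(0)=m_1\cdots m_k\Big[x^TM'x+x^TMx\sum_{i\le k}\frac{\bar u_i^TM'\bar u_i}{m_i}\Big].
$$

Cauchy's estimate gives $\eta_k\le K/\epsilon+\sum_{l<k}\eta_l$, and hence $\eta_k\le2^kK/\epsilon$. The contribution of these entries to the left side of eq. (3) is exactly $|x^TM'x|$. Summing over $a\le b$ gives (iii). ∎

### 3.2 An optimal bound

Fix $k<n$. The weight of flavor $a$ in the light states is

$$w_a=\sum_{i>k}|U_{ai}|^2 .$$

Arrange these weights as $w_{(1)}\le\dots\le w_{(n)}$.

**Theorem 1.** *For every complex symmetric $M$ with finite $\Delta$, and every $j$ with $2j-1\le n$,*

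$$
w_{(j)}\;m_{2j-1}\;\le\;\Delta\;m_{k+1}. \tag{4}
$$

*For each $j$ and each $k\ge2j-1$, the constant $1$ on the right cannot be lowered uniformly in $n$.*

*Proof.* We use Ball's complex plank theorem [12]. It states that if $y_a$ are unit vectors in a complex Hilbert space and $t_a\ge0$ satisfy $\sum t_a^2=1$, then some unit vector $x$ has $|\langle x,y_a\rangle|\ge t_a$ for all $a$.

Let $S$ be a set of flavors with $w=\min_{a\in S}w_a>0$. Let $M_{SS}$ be the corresponding block of $M$, padded with zeros. By the factorization (2) applied to $M_{SS}$, some unit vector $z$ supported on $S$ has $|z^TMz|=\|M_{SS}\|$.

The projection of $e_a$ on $W_k$ has length $\sqrt{w_a}$. Apply Ball's theorem in $W_k$ to the normalized projections for $a\in S$, with $t_a=|z_a|$. We obtain a unit $x\in W_k$ with $|x_a|\ge\sqrt w\,|z_a|$ for all $a$. Eq. (3) then gives

$$
\Big(\min_{a\in S}w_a\Big)\,\|M_{SS}\|\le\Delta\,m_{k+1}. \tag{5}
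$$

Take for $S$ the $n-j+1$ flavors with the largest weights. The matrix $M-M_{SS}$ is supported on $j-1$ rows and $j-1$ columns, so its rank is at most $2j-2$. Hence $m_{2j-1}\le\|M_{SS}\|$, which proves eq. (4).

For optimality, take $\Lambda>m>m'>0$ and the unit vector $h=(1,\dots,1)^T/\sqrt N$ with $N\ge2$. Let $M$ be the direct sum of

$$
j-1\ \text{copies of}\ \ \Lambda\begin{pmatrix}0&h^T\\ h&0\end{pmatrix}
\qquad\text{and}\qquad
k-2j+2\ \text{copies of}\ \ m'\,\mathbf 1+(m-m')\,hh^T .
$$

Then $m_{2j-1}=m$, $m_{k+1}=m'$ and $w_{(j)}=1-1/N$.

All entries are nonnegative, so the left side of eq. (3) never exceeds $\Lambda$. For combinations of states lighter than $\Lambda$, the blocks of the first kind contribute nothing and the others contribute at most $m$. For massless states the sum vanishes. Therefore $\Delta\le m/m'$, and the ratio of the two sides of eq. (4) tends to $1$ as $N\to\infty$. ∎

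At a large gap $m_{k+1}\ll m_k$, bounded tuning thus forces $\lceil k/2\rceil$ of the weights $w_a$ to be small. This is the rule stated in the introduction.

For the heaviest state there is a sharper form, which involves the oscillation amplitude directly.

**Proposition.** *Let $p$ be the total weight in $u_1$ of any set of flavors, and put $\sin^22\theta=4p(1-p)$. Then*

$$
\sin^22\theta\le(1+\Delta)\,\frac{m_2}{m_1+m_2}. \tag{6}
$$

*Equality is attained for every $n\ge2$ whenever $\Delta\ge3$, $m_2>0$ and the right side is at most $1$.*

*Proof.* We may assume $0<p<1$. Write $\bar u_1=\sqrt p\,y+\sqrt{1-p}\,y'$, where the unit vectors $y$ and $y'$ are supported on the set and on its complement. Put $x_\pm=\sqrt{1-p}\,y\pm\sqrt p\,y'$. Then $x_-\in W_1$, and

$$x_+=2\sqrt{p(1-p)}\,\bar u_1+(1-2p)\,x_- .$$

The components of $x_+$ and $x_-$ have equal moduli. Hence

$$\Delta m_2\ge|x_+^TMx_+|\ge m_1\sin^22\theta-m_2\cos^22\theta,$$

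which is eq. (6).

For equality, take

$$M=m_1\begin{pmatrix}c^2&cs\\ cs&s^2\end{pmatrix}-m_2\begin{pmatrix}s^2&-cs\\ -cs&c^2\end{pmatrix},\qquad c=\cos\theta\ge s=\sin\theta\ge0 .$$

When $\sin^22\theta\ge4m_1m_2/(m_1+m_2)^2$, all entries are nonnegative and both inequalities above are equalities. This covers the stated range. Further families can be added as diagonal entries not larger than $m_2$. ∎

## 4 Classification of Natural Mixing Patterns

Let the masses fall into $s$ groups of sizes $n_1,\dots,n_s$. The masses in group $r$ lie within constant factors of a scale $\mu_r$, and $\mu_{r+1}/\mu_r\to0$ along the sequence. Put $k_r=n_1+\dots+n_r$ and $k_0=0$.

The mixing between the groups is described by the spans $F_r(M)$ of $u_1,\dots,u_{k_r}$. A **mixing pattern** is a chain of subspaces

$$0=F_0\subset F_1\subset\dots\subset F_s=\mathbb C^n,\qquad\dim F_r=k_r .$$

We ask whether $F_r(M)\to F_r$ is possible along a natural sequence.

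Let $Z_r=\{a:e_a\in F_r\}$ be the set of pure flavors in $F_r$. Denote its complement by $S_r$ and the span of its basis vectors by $E_r$. Define

$$
q_r=|Z_r|,\qquad N_r=Z_r\setminus Z_{r-1},\qquad g_r=\dim(F_{r-1}+E_r)-k_{r-1}. \tag{7}
$$

Thus $g_r$ counts the new pure flavors that are independent modulo the heavier states. In particular $q_{r-1}+g_r\le q_r$.

**Theorem 2.** *Fix the group sizes, the sequence of scales and a mixing pattern. The pattern is the limit of a natural sequence if and only if*

$$
k_r\le2\,(q_{r-1}+g_r)\qquad\text{for }r=1,\dots,s. \tag{8}
$$

*This holds for each of the definitions (i), (ii) and (iii).*

By the Lemma, it suffices to derive eq. (8) from (iii), and to construct a sequence satisfying (i) from eq. (8).

### 4.1 Necessity

Fix $r$ and write $S=S_{r-1}$. For $k=k_{r-1}$, the weight $w_a$ tends to the squared distance of $e_a$ from $F_{r-1}$, which is positive for $a\in S$. Eq. (5) gives $M_{SS}=O(\mu_r)$. In the same way $M_{S_rS_r}=o(\mu_r)$.

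Along a subsequence, $M_{SS}/\mu_r$ tends to a matrix $X$ that vanishes on $S_r\times S_r$. Hence

$$X=\sum_{a\in N_r}(e_ay_a^T+y_ae_a^T)$$

for some vectors $y_a$. Modulo $F_{r-1}$, these $e_a$ span a space of dimension $g_r$. We can therefore write $X=X_1+X_2$, where ${\rm rank}\,X_1\le2g_r$ and $X_2$ is a sum of terms $\phi y^T+y\phi^T$ with $\phi\in F_{r-1}$.

The matrix $\tilde M=M-M_{SS}+\mu_rX_1$ has rank at most $2q_{r-1}+2g_r$. For $i,j\le k_r$,

$$
\frac{\bar u_i^T\tilde M\bar u_j}{\sqrt{m_im_j}}=\delta_{ij}-\frac{\mu_r}{\sqrt{m_im_j}}\;\bar u_i^T\big(X_2+o(1)\big)\bar u_j .
$$

If $i$ or $j$ is at most $k_{r-1}$, the prefactor of the last term tends to zero. Otherwise the prefactor is bounded, and $\bar u_i^TX_2\bar u_j\to0$ because $u_i$ and $u_j$ become orthogonal to $F_{r-1}$.

This $k_r\times k_r$ matrix thus tends to the identity. Hence ${\rm rank}\,\tilde M\ge k_r$ eventually, which gives eq. (8).

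### 4.2 Sufficiency

The idea is to give pure flavors their masses through diagonal entries. Every other heavy direction gets its mass by coupling to a pure flavor, which we call its partner. A partner is released, and can be used again, once it is no longer needed.

**Step 1: an echelon basis.** Order the flavors so that $Z_r=\{1,\dots,q_r\}$ for every $r$. Call the position of the last nonzero component of a vector its *end*. The ends of the nonzero vectors in $F_r$ form a set $Y_r$ of size $k_r$, which contains $Y_{r-1}$ and $Z_r$. Put

$$
G_r=N_r\setminus Y_{r-1},\qquad B_r=Y_r\setminus(Y_{r-1}\cup Z_r),\qquad O_r=Y_r\setminus Z_r .
$$

Since $\dim(F_{r-1}\cap E_r)=|Y_{r-1}\cap Z_r|$, we have $|G_r|=g_r$ and $|B_r|=n_r-g_r$. Moreover $O_r=(O_{r-1}\setminus N_r)\cup B_r$ and $|O_r|=k_r-q_r$.

For each $b\in B_r$, choose $v_b\in F_r$ with end $b$ and with support in $S_r$. Vectors with different ends are independent, so

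$$
F_r=E_r\oplus{\rm span}\{\,v_b|_{S_r}:b\in O_r\,\}. \tag{9}
$$

**Step 2: partners.** We split $Z_r$ into a set $P_r$ and an ordered set $Q_r$, with a bijection $b\mapsto c(b)$ from $O_r$ to $P_r$. The division into $P_r$, $Q_r$, $S_r$ is modelled on the Gallai–Edmonds decomposition of a graph [13]. Counting gives

$$2|P_r|+|Q_r|=k_r,\qquad |Q_r|=2q_r-k_r .$$

Start with $P_0=Q_0=\emptyset$. At step $r$, list $Q_{r-1}$ in its order, followed by $G_r$. Eq. (8) says precisely that

$$|B_r|\le|Q_{r-1}|+|G_r| .$$

We can therefore use the last $|B_r|$ members of the list as the partners $c(b)$ of the elements $b\in B_r$. Call this set $D_r$. Let

$$C_r=\{c(b):b\in O_{r-1}\cap N_r\}$$

be the released partners, and put $N_r'=N_r\setminus D_r$. Define $P_r=(P_{r-1}\setminus C_r)\cup D_r$. Define $Q_r$ to consist of $Q_{r-1}\setminus D_r$, then $N'_r$, then $C_r$, in this order.

**Step 3: the mass matrix.** Put $\rho_r=\mu_r/\mu_{r+1}$, with an auxiliary scale $\mu_{s+1}$ such that $\rho_s\to\infty$. We may assume all $\rho_r\ge1$. Let $\sigma_a(r)$ equal $1$, $\frac12$ or $0$ for $a$ in $P_r$, $Q_r$ or $S_r$, respectively. Define

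$$
d_a(r)=\prod_{l<r}\rho_l^{\,\sigma_a(l)},\qquad h_{aa'}(r)=\mu_r\,d_a(r)\,d_{a'}(r).
$$

Then $d_a(r)\ge1$, with equality for $a\in S_{r-1}$. Also

$$h_{aa'}(r+1)=h_{aa'}(r)\,\rho_r^{\,\tau_{aa'}(r)},\qquad \tau_{aa'}(r)=\sigma_a(r)+\sigma_{a'}(r)-1 .$$

Our matrix is $M=\sum_rT_r$, where

$$
T_r=\mu_r\sum_{a\in N_r'}\xi_a\,e_ae_a^T+\mu_r\sum_{b\in B_r}\beta_b\,d_{c(b)}(r)\,\big(e_{c(b)}v_b^T+v_be_{c(b)}^T\big). \tag{10}
$$

The $\beta_b$ are nonzero constants. The nonzero constants $\xi_a$ will be chosen in Step 5.

Each nonzero entry $(a,a')$ of $T_r$ is a constant times $h_{aa'}(r)$, and it satisfies

$$
\tau_{aa'}(l)\le0\ \ (l<r),\qquad \tau_{aa'}(r-1)<0\ \ (\text{if }r>1),\qquad \tau_{aa'}(l)\ge0\ \ (l\ge r). \tag{11}
$$

The first two statements hold because one index lies in $S_{r-1}$ and the other lies outside $P_{r-1}$. The third is clear for the diagonal terms. For the term with $v_b$, the partner $c(b)$ stays in $P_l$ as long as $b\in O_l$. Afterwards $b\in Z_l$, so both $c(b)$ and the whole support of $v_b$ lie in $Z_l$.

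**Step 4: an upper bound on all terms.** By eq. (11), $h_{aa'}(l)$ is smallest at $l=r$ for each nonzero entry of $T_r$. Consequently

$$M_{aa'}=O\big(h_{aa'}(l)\big)\qquad\text{for every }l .$$

For $k_{r-1}<k\le k_r$, define $L_k=\mu_1^{n_1}\cdots\mu_{r-1}^{n_{r-1}}\mu_r^{\,k-k_{r-1}}$. Since $2\sum_a\sigma_a(l)=k_l$, we have

$$\mu_r^k\prod_ad_a(r)^2=L_k .$$

A term of a $k\times k$ minor uses each row and each column at most once. Every such term is therefore $O(L_k)$, and so is $m_1\cdots m_k$.

**Step 5: the leading entries.** Consider the rescaled matrix with entries $M_{aa'}/\sqrt{h_{aa'}(r)\,h_{aa'}(r+1)}$. By eq. (11) it has a limit $A_r$. The terms $T_l$ with $l>r$ do not contribute to this limit. An entry of $T_l$ with $l\le r$ contributes exactly when $\tau$ vanishes at all the steps $l,\dots,r$.

Thus $A_r$ is obtained from $A_{r-1}$, starting with $A_0=0$, in two moves. We add the constant coefficients of $T_r$. We then delete all entries outside $Q_r\times Q_r$, $P_r\times S_r$ and $S_r\times P_r$.

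We claim that, in the order $Q_r,P_r,S_r$,

$$
A_r=\begin{pmatrix}H_r&0&0\\0&0&R_r\\0&R_r^T&0\end{pmatrix}, \tag{12}
$$

where the row $c(b)$ of $R_r$ is $\beta_bv_b|_{S_r}$, and all leading principal minors of $H_r$ are nonzero.

The statement on $R_r$ follows by induction. An old partner keeps its row, restricted to $S_r$. A new partner has no entries in the columns $S_r$ of $A_{r-1}$, so it receives its row from $T_r$ alone.

For $H_r$ the recursion gives

$$
H_r=H'_{r-1}\oplus\begin{pmatrix}\Xi&R'^T\\R'&0\end{pmatrix},\qquad\Xi={\rm diag}(\xi_a)_{a\in N_r'} .
$$

Here $H'_{r-1}$ is the leading submatrix of $H_{r-1}$ on $Q_{r-1}\setminus D_r$, and $R'$ is the block of $R_{r-1}$ with rows $C_r$ and columns $N_r'$.

The rows of $R'$ come from the vectors $v_b$ with $b\in O_{r-1}\cap N_r$. These ends $b$ are distinct. They do not lie in $G_r$, so they belong to $N_r'$. Hence the rows of $R'$ are independent.

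The leading minors of the new block are either products of the $\xi_a$, or of the form $\pm\det\Xi\,\det(R''\Xi^{-1}R''^T)$, where $R''$ consists of the first rows of $R'$. By the Cauchy–Binet formula,

$$\det(R''\Xi^{-1}R''^T)=\sum_I(\det R''_I)^2\prod_{a\in I}\xi_a^{-1},$$

where $I$ runs over sets of columns. This is a nonzero polynomial in the $\xi_a^{-1}$. A generic choice of the $\xi_a$ makes all these minors nonzero, which proves the claim.

**Step 6: masses and mixing.** Put $\hat d_a=d_a(r)\rho_r^{\sigma_a(r)/2}$. This equals $1$ on $S_r$ and tends to infinity on $Z_r$. For row and column sets $I,I'$ of size $k_r$,

$$
\frac{\det M_{II'}}{L_{k_r}}=\frac{\det(A_r)_{II'}+o(1)}{\prod_{a\notin I}\hat d_a\ \prod_{a\notin I'}\hat d_a}.
$$

The limit vanishes unless both $I$ and $I'$ contain $Z_r$. In that case eq. (12) gives the limit

$$(-1)^{|P_r|}\,\det H_r\;\det(R_r)_{I\setminus Z_r}\;\det(R_r)_{I'\setminus Z_r}.$$

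By eq. (9), these minors of $R_r$ are the Plücker coordinates of $F_r$. If $\omega_r$ is the exterior product of an orthonormal basis of $F_r$, we obtain

$$
\frac{\wedge^{k_r}M}{L_{k_r}}\ \longrightarrow\ \gamma_r\,\omega_r\omega_r^T,\qquad\gamma_r\ne0. \tag{13}
$$

So $m_1\cdots m_{k_r}$ is of order $L_{k_r}$ for every $r$. Step 4 with $k=k_{r-1}+1$ then shows that each mass in group $r$ is $O(\mu_r)$. Their product is of order $\mu_r^{n_r}$, so each is of order $\mu_r$. Step 4 now gives property (i).

Finally, because of the gap after $m_{k_r}$, the matrix $\wedge^{k_r}M$ is dominated by the term

$$m_1\cdots m_{k_r}\,(u_1\wedge\dots\wedge u_{k_r})(u_1\wedge\dots\wedge u_{k_r})^T .$$

Eq. (13) therefore implies $F_r(M)\to F_r$. This completes the proof of Theorem 2. ∎

### 4.3 Fully hierarchical masses

**Corollary.** *Let $\mu_1\gg\dots\gg\mu_n$, with one mass at each scale. A unitary matrix $V$ is a limit of mixing matrices of a natural sequence if and only if, after a permutation of its rows,*

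$$
V_{ai}=0\qquad\text{whenever } i\ge2a. \tag{14}
$$

*The sequence can be chosen with $m_i/\mu_i\to1$ and with any Majorana phases. For a fixed order of the rows, the allowed mixing patterns form a manifold of complex dimension $\lfloor(n-1)^2/4\rfloor$.*

*Proof.* Here $k_r=r$, and eq. (8) implies $r\le2q_r$ for all $r$. Conversely, assume these inequalities. If $g_r=0$, then $q_r=q_{r-1}$ and eq. (8) holds. If $g_r=1$, it follows from $r-1\le2q_{r-1}$.

The sets $Z_r$ are nested. The inequalities thus mean that the flavors can be ordered with $e_a\in F_{2a-1}$ whenever $2a-1\le n$. This is eq. (14).

Take $\omega_r$ to be the exterior product of the first $r$ columns of $V$. The constant $\gamma_r$ depends only on the coefficients of $T_1,\dots,T_r$. Multiply those of $T_r$ by $\lambda\neq0$. If $g_r=1$, this multiplies $\gamma_r$ by $\lambda^{|N'_r|-|C_r|}=\lambda$. If $g_r=0$, it multiplies $\gamma_r$ by $\lambda^2$.

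We can therefore make all $\gamma_r=1$ in turn. Eq. (13) then gives $m_i/\mu_i\to1$ and $U\to V$, up to the unphysical signs of the columns.

To count parameters, choose the subspaces downwards. Given $F_{r+1}$, the subspace $F_r$ is any hyperplane in it that contains $e_1,\dots,e_{\lceil r/2\rceil}$. These hyperplanes form a projective space of dimension $\lfloor r/2\rfloor$. The total is $\sum_{r<n}\lfloor r/2\rfloor=\lfloor(n-1)^2/4\rfloor$. ∎

Each complex parameter is one angle with its phase. For $n=2,3,4,5,6$ there are $0,1,2,4,6$ free large angles, out of $1,3,6,10,15$.

When a group contains several masses, eq. (8) can be stronger than the rule $k_r\le2q_r$. Take group sizes $(2,3,1)$, with $F_1$ spanned by $e_1$ and $e_2+e_3$, and $F_2=\{x:x_4+x_5+x_6=0\}$. Then $k_r\le2q_r$ for all $r$. However $q_1=g_2=1$ and $k_2=5$, so this pattern is not natural.

## 5 Three Families and the $S_3$ Symmetry

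For three families, Theorem 2 gives the following list.

| Spectrum | Natural mixing between the groups |
|---|---|
| $m_1\sim m_2\sim m_3$ | no restriction |
| $m_1\sim m_2\gg m_3$ | one flavor is absent from the lightest state |
| $m_1\gg m_2\sim m_3$ | the heaviest state is a pure flavor |
| $m_1\gg m_2\gg m_3$ | the heaviest state is a pure flavor, and the other angle is free |

The first two lines contain the quasi-degenerate cases of ref. [2]. The last line shows that a large angle does not require degeneracy. It is realized by

$$
M=\begin{pmatrix}\mu_1&\sqrt{\mu_1\mu_2}\cos\theta&\sqrt{\mu_1\mu_2}\sin\theta\\ \sqrt{\mu_1\mu_2}\cos\theta&\mu_3&0\\ \sqrt{\mu_1\mu_2}\sin\theta&0&\mu_3\end{pmatrix},
$$

which is a symmetric case of a texture found in ref. [7].

Now add $N$ heavy singlets to three hierarchical light neutrinos, and allow arbitrary entries in the active block. For $N=1$, eq. (14) forces one active flavor to be absent from the lightest neutrino. For $N\ge2$, eq. (8) allows any light mixing, in agreement with sequential dominance [6].

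The observed neutrino hierarchy is mild, so the finite bound (6) is the appropriate test of the data. Consider the normal ordering, in the basis where the charged lepton matrix is diagonal. With the conventional labels $\nu_1,\nu_2,\nu_3$, eq. (1) gives, for all $CP$ phases,

$$
\Delta\ \ge\ 0.97\Big(1+\frac{m_{\nu_3}}{m_{\nu_2}}\Big)-1 . \tag{15}
$$

Hence $\Delta\le3$ requires $m_{\nu_1}>14$ meV and $\sum m_\nu>0.082$ eV. The $\Lambda$CDM bound $\sum m_\nu<0.064$ eV [14] implies $m_{\nu_1}<5$ meV, and therefore $\Delta>4.8$.

Finally, consider the $S_3$ symmetric Majorana matrix of refs. [2, 8],

$$
M_\nu=c_\nu\begin{pmatrix}1&\zeta&\zeta\\ \zeta&1&\zeta\\ \zeta&\zeta&1\end{pmatrix}.
$$

Its masses are $|c_\nu(1+2\zeta)|$ and, twice, $|c_\nu(1-\zeta)|$. At the degenerate points $\zeta=0$ and $\zeta=-2$, the tuning is $\Delta=1$ and $\Delta=5/3$. This confirms that these matrices are natural.

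For $0<\zeta<1$, the light vector $(1,e^{2\pi i/3},e^{-2\pi i/3})/\sqrt3$ gives $\Delta=(1+2\zeta)/(1-\zeta)$, the full mass ratio. The $S_N$ version of this matrix is the one that makes Theorem 1 optimal. Near $\zeta=-1/2$, the light state contains all flavors equally, and eq. (4) gives $\Delta\gtrsim m_1/(3m_3)$.

For the democratic charged lepton matrix, the heaviest state has $p\simeq1/3$. Eq. (6) then gives

$$\Delta\gtrsim\frac89\Big(1+\frac{m_\tau}{m_\mu}\Big)-1\simeq15 .$$

The hierarchy in that model therefore depends on the symmetry relating the entries. No symmetric matrix with the same masses and heaviest state can avoid this cancellation.

## 6 Summary

We have classified the natural mixing patterns of Majorana mass matrices for any number of families and any pattern of mass scales. The criterion is eq. (8). It is the same whether naturalness means the absence of cancellations in minors, stability under changes of single entries, or bounded tuning.

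For fully hierarchical masses, the criterion reduces to the staircase (14), with $\lfloor(n-1)^2/4\rfloor$ free large angles. For finite mass ratios, eqs. (4) and (6) give lower bounds on the tuning with optimal constants.

The classification concerns the limit of large gaps, and the constants in the construction depend on $n$ and on the pattern. It does not constrain small splittings or mixing inside a group of comparable masses. Extending the three-family analysis of splittings in ref. [5] to general $n$ is a separate problem.
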